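\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{\bf Amenable infinite primitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05 C 25, 20 B 15, 20 F 67, 43 A 07}


\begin{abstract}
A vertex-transitive graph is called {\em primitive} when a vertex
stabiliser is a maximal subgroup of its automorphism group. It is
called {\em amenable} when it has finite sets of vertices whose
boundaries are arbitrarily small in proportion to their size.

The primitive graphs of connectivity one were characterised by Jung
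and Watkins and, in the directed case, by Smith. None of them is
amenable, and no amenable example of an infinite, locally finite,
primitive graph seems to have been known. We show that such graphs
exist in every valency greater than two, and that every finite group
of order greater than two is a maximal subgroup of an infinite simple
amenable group. Both results follow from a complete characterisation
of the actions of cubulated hyperbolic groups, with finite
stabilisers, that can be approximated by primitive actions: whenever
an approximation exists, there is one by simple amenable groups.
\end{abstract}

\maketitle

\section{Preliminaries}

All graphs in this paper are connected and locally finite. They may be
directed, but distances ignore directions. Groups act on graphs from
the left. If $S$ is a finite subset of a group $G$ and $H \leq G$, a
finite set $A \subseteq H \backslash G$ is an {\em
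$(S,\epsilon)$-F{\o}lner set} if $|AS \setminus A| < \epsilon |A|$. A
group generated by a finite symmetric set $S$ is {\em amenable} if it
contains such a set for every $\epsilon > 0$. A graph on which an
amenable group acts transitively with finite stabilisers is amenable.

Our goal, reached in Theorem~\ref{thm:main} and
Corollary~\ref{cor:graphs}, is therefore an infinite amenable group
with a finite maximal subgroup $F$. For groups acting on tree-like
graphs, the obstruction to primitivity found in \cite{smith:directed}
is that two vertex stabilisers may generate a proper subgroup. We
start with such a group and alternate between two kinds of quotient.
One makes $\langle F, g \rangle$ equal to the whole group. The other
creates a F{\o}lner set, by making finite a subgroup $H$ for which $H
\backslash G$ already has one. These aims conflict: the second
operation turns $\bigcap_{f \in F} fHf^{-1}$ into a finite group
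normalised by $F$, which threatens the maximality of $F$. The heart of
the paper is Section~\ref{sec:local}, where we show that $H$ can be
chosen with this intersection finite from the outset.

A {\em cubulation} of a hyperbolic group $G$ is a CAT(0) cube complex
$X$ on which $G$ acts properly and cocompactly. We call a group {\em
cubulated} if it is hyperbolic and has a cubulation. We identify $X$
with its vertex set, and give it the graph metric $d$. Each hyperplane
divides $X$ into two convex {\em half-spaces}, and $d(a,b)$ is the
number of hyperplanes separating $a$ from $b$. The hyperplane of a
half-space $\h$ is written $\partial \h$. The {\em carrier} of a
hyperplane is the convex set of endpoints of its dual edges, and
distances to a hyperplane are measured to its carrier. Passing to the
cubical subdivision makes every finite subgroup fix a vertex.

We write $I(a,b)$ for the union of the geodesics from $a$ to $b$, and
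$m(a,b,c)$ for the median of three vertices. The Gromov product
$(a|b)_x$ equals $d(x, m(x,a,b))$, and counts the hyperplanes
separating $x$ from both $a$ and $b$. By convexity,
\begin{equation} \label{eq:half}
(a|b)_x \geq d(x, \h) \quad \text{whenever } a, b \in \h.
\end{equation}
We fix an integer $\delta \geq 1$ such that, for all vertices,
\begin{equation} \label{eq:hyp}
(a|c)_x \geq \min \{ (a|b)_x, (b|c)_x \} - \delta.
\end{equation}
In particular, two points of $I(x,a)$ at the same distance from $x$
are at most $2\delta$ apart. Standard facts about hyperbolic spaces
and groups, including the local-to-global principle for
quasigeodesics, will be used freely; see \cite{bh}.

\begin{thm} {\normalfont(\cite{agol, hw:special})} \label{thm:agol}
Let $X$ be a cubulation of $G$. Every quasiconvex subgroup of $G$ is
an intersection of subgroups of finite index. There is a normal
subgroup $G_0$ of finite index, no element of which exchanges the
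sides of a hyperplane or moves a hyperplane to one crossing it. It may
be chosen to embed in a finitely generated right-angled Coxeter group,
with $X$ embedding equivariantly as a convex subcomplex of the Davis
complex. \qed
\end{thm}

\begin{lemma} \label{lemma:deep}
Let $X$ be a cubulation of $G$.
\begin{enumerate}
\item For each $R$ there is a normal subgroup $N \leq G_0$ of finite
index in $G$ such that distinct hyperplanes in one $N$-orbit are more
than $R$ apart, and each non-trivial element of $N$ moves every vertex
by more than $R$.
\item There is a constant $C$ such that, for each $r \geq 1$, some
subgroup of index at most $C^r$ has the following property: the
hyperplanes meeting any one ball of radius $r$ lie in distinct orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows by applying Theorem~\ref{thm:agol} to the
hyperplane stabilisers and to the trivial subgroup. For the second,
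represent the Coxeter group faithfully by integer matrices. Distinct
hyperplanes give distinct reflections. Those meeting a ball of radius
$r$ are simultaneously conjugate to words of length $O(r)$, whose
matrix entries are at most exponential in $r$. They therefore remain
distinct modulo some integer $M$ that is at most exponential in $r$.
Take the kernel in $G_0$ of reduction modulo $M$.
\end{proof}

Suppose a hyperbolic group acts properly and cocompactly on a graph. A
{\em wall} is a partition of the vertices into two non-empty sets,
such that the edges between them form a quasiconvex set on which the
stabiliser of the partition has finitely many orbits. The wall {\em
separates} two points of $\partial G$ if neither is a limit of these
edges, and a geodesic line joining them has its ends on opposite
sides.

\begin{thm} {\normalfont(\cite{sageev, hruska:wise, bw})}
\label{thm:sageev}
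Finitely many orbits of walls determine a cocompact action on a CAT(0)
cube complex. There is an equivariant map from the vertices of the
graph to this complex, under which hyperplanes correspond to walls,
and crossing hyperplanes to crossing walls. The action is proper if
the number of walls separating two vertices tends to infinity with
their distance. If an invariant collection of walls separates every
pair of distinct points of $\partial G$, then finitely many of its
orbits give a proper action. \qed
\end{thm}

\section{Systems of half-spaces} \label{sec:systems}

Let $X$ be a cubulation of $G$. A set of hyperplanes or half-spaces is
{\em periodic} if it is invariant under a normal subgroup $N$ of
finite index. Choose $g \in G/N$ uniformly at random, and choose $W$
uniformly from a set of representatives for the $G$-orbits of
hyperplanes. The {\em density} $\mu(\cB)$ of an $N$-invariant set
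$\cB$ of hyperplanes is the probability that $gW \in \cB$. Density is
finitely additive. If a random $N$-invariant set contains each
hyperplane with probability at most $\epsilon$, then its expected
density is at most $\epsilon$.

A {\em system} is a periodic set $\cU$ of half-spaces whose
hyperplanes are distinct and do not cross. It is {\em $R$-separated}
if any two of these hyperplanes are more than $R$ apart. Its {\em
height function} $u : X \to \Z$ increases by one along each edge
entering a member of $\cU$, and is unchanged along edges not dual to a
hyperplane of $\cU$. Put $\tau(g) := \lim u(g^n x)/n$. If $N$
preserves $\cU$, then $u(gx) = u(x) + \tau(g)$ for all $g \in N$. It
follows that $\tau$ takes only finitely many values on each conjugacy
class of $G$. We say $\cU$ {\em detects} $g$ if $\tau(g) \neq 0$.

\begin{lemma} \label{lemma:systems}
Let $A$ be a conjugacy class of elements of infinite order.
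\begin{enumerate}
\item There are finitely many systems such that each element of $A$ is
detected by one of them.
\item Let $\cU$ be a system and $R > 0$. For all large primes $n$, one
can partition $\cU$ into $n$ systems that are $R$-separated, each of
which detects every element of $A$ detected by $\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $G_0$-orbit of hyperplanes is dual to a tree, and $d$ is the sum
of the distances in these finitely many trees. Thus a power of $g \in
A$ has an axis in one such tree $\Theta$. By Lemma~\ref{lemma:deep},
there is a subgroup $N \leq G_0$ of finite index such that consecutive
edges of this axis lie in different $N$-orbits. The axis then projects
to a closed path without backtracking in $N \backslash \Theta$. By
M.~Hall's theorem, this path lifts to an embedded circuit in a finite
cover $N' \backslash \Theta$. The $N'$-orbit of a half-space dual to
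an edge of the axis is a system detecting $g$. Its finitely many
$G$-translates prove (1).

For (2), take $N$ as in Lemma~\ref{lemma:deep}(1) and preserving
$\cU$. The {\em height} of $\h \in \cU$ is the constant value of $u$
on the part of the carrier lying in $\h$. Let $\cU_1, \ldots, \cU_t$
be the $N$-orbits on $\cU$. Choose residues $c_1, \ldots, c_t$ modulo
$n$ at mutual distance greater than $R+2$. For $c \in \Z/n$, select
from each $\cU_j$ the members of height congruent to $c_j + c$. This
partitions $\cU$ into $n$ systems, and each is $R$-separated.

Suppose $\cU$ detects $g \in A$, and put $h := g^{|G:N|}$. There are
only finitely many possibilities for the integer $\tau(h)$, so we may
assume it is prime to $n$. Consider an edge of a path from $x$ to $hx$
that is dual to a hyperplane of $\cU$. Exactly one of its translates
by $1, h, \ldots, h^{n-1}$ is dual to a hyperplane of any given part.
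The height function of that part therefore changes by $\tau(h) \neq 0$
between $x$ and $h^n x$. Since $h^n$ preserves the part, the part
detects $g$.
\end{proof}

The next lemma will be needed only in Section~\ref{sec:generation}.
Its proof bends hyperplanes, a technique developed by Fioravanti and
Hagen \cite{fh}.

\begin{lemma} \label{lemma:bend}
If $k \in G$ has infinite order, then $G$ has a cubulation in which no
non-trivial power of $k$ stabilises a hyperplane.
\end{lemma}

\begin{proof}
Let $A$ be the conjugacy class of $k$, and fix distinct $\xi, \eta \in
\partial G$. We will find, in some cubulation, a system that detects
all of $A$ and has a member separating $\xi$ from $\eta$. No
non-trivial power of an element of $A$ stabilises this member, so the
lemma will follow from the last part of Theorem~\ref{thm:sageev}.

Let $\gamma$ be a geodesic from $\xi$ to $\eta$. Only finitely many
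hyperplanes accumulate at $\xi$ or $\eta$, since each of them stays
uniformly close to a tail of $\gamma$. So some half-space $\h$
separates $\xi$ from $\eta$, and its $G_0$-orbit is a system. By
Lemma~\ref{lemma:systems}(1) and induction, it suffices to do the
following. Given systems $\cU$ and $\cV$, with $\h \in \cU$ separating
$\xi$ from $\eta$, we add new walls to $X$ that form a system. This
system must separate $\xi$ from $\eta$, and detect each element of $A$
detected by $\cU$ or $\cV$.

Subdividing replaces each hyperplane by two, so we may assume $\cU$
and $\cV$ share no hyperplane. Let $e$ be the edge of $\gamma$ dual to
$\partial \h$, and let $r$ be large. By Lemma~\ref{lemma:systems}(2),
we may shrink $\cU$ so that it is $2r$-separated and still contains
$\h$. Choose $\theta > 0$ smaller than every non-zero value of
$|\tau_\cU|$ on $A$. Now shrink $\cV$ so that it is $2r$-separated,
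its hyperplanes miss the $r$-ball about $e$, and $|\tau_\cV| < \theta$
on $A$; the last condition holds once $\cV$ is sufficiently separated.
Then $\tau_\cU + \tau_\cV$ is non-zero on all the required elements.

Call an edge {\em marked} if it is dual to a hyperplane of $\cU \cup
\cV$, and direct it into the corresponding half-space. A square has
no, two or four marked edges. If it has two, pair them. If it has
four, pair the two that leave a common corner, and pair the two that
enter a common corner. These pairings generate an equivalence relation
on marked edges. Each class $c$ is a cocycle, so is the coboundary of
a function $X \to \Z$. This function has the same value at the initial
vertices of paired edges of $c$, so it takes just two values. Let
$\h_c$ be the set where it is larger. The edges of any other class lie
on a single side of this partition. Thus the partitions do not cross,
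and their total height function is the sum of those of $\cU$ and
$\cV$.

We claim $c$ is quasiconvex, with a constant independent of $r$. A
{\em piece} is the set of endpoints of a maximal family of marked
edges that are dual to one hyperplane, and are not separated by
another hyperplane of $\cU \cup \cV$. Pieces are convex. Join two
vertices of $c$ by a shortest chain of pieces $\Pi_0, \ldots, \Pi_l$,
in which consecutive pieces contain edges paired at a corner. Let
$W_0, \ldots, W_l$ be their hyperplanes; they belong alternately to
the two systems. No third hyperplane of $\cU \cup \cV$ meets $W_{i-1}
\cap W_i$, so $W_{i-1} = W_{i+1}$ would force $\Pi_{i-1} = \Pi_{i+1}$.
Hence $W_{i-1}$ and $W_{i+1}$ are more than $2r$ apart.

Let $z_0, z_{l+1}$ be the given vertices, and choose $z_i \in
\Pi_{i-1} \cap \Pi_i$ minimising $\sum d(z_i, z_{i+1})$. The median of
$z_{i-1}, z_i, z_{i+1}$ lies in $\Pi_{i-1} \cap \Pi_i$, so it is
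$z_i$. Joining the $z_i$ in order therefore gives a $2r$-local
geodesic within the pieces. This proves the claim. By periodicity, the
$\h_c$ define finitely many orbits of walls.

Finally, let $c$ be the class of $e$. Within distance $r$ of $e$, it
consists of edges dual to $\partial \h$. When $r$ is large, the two
points of $\gamma$ at distance $\lfloor r/2 \rfloor$ from $e$ are
therefore far from $c$. By uniform quasiconvexity, $\gamma$ meets $c$
only in $e$, and $c$ accumulates at neither end of $\gamma$. So $\h_c$
separates $\xi$ from $\eta$. Adding the $G$-translates of the new
walls to the hyperplanes of $X$, and applying
Theorem~\ref{thm:sageev}, gives the required cubulation and system.
\end{proof}

\section{Local structure} \label{sec:local}

Let $\cE$ be a finite union of conjugacy classes of finite subgroups
of the cubulated group $G$, each with finite centraliser. A subgroup
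$H$ is {\em asymmetric} if $\bigcap_{f \in E} fHf^{-1}$ is finite for
every $E \in \cE$. In this section we find asymmetric quasiconvex
subgroups whose coset spaces have arbitrarily good F{\o}lner sets. We
cut $X$ along a sparse set of hyperplanes, in such a way that no long
geodesic survives together with its image under a rotation about its
initial vertex.

Fix an integer $D \geq 0$. Let $\kappa$ bound the orders of the finite
subgroups of $G$, and the numbers of vertices and of hyperplanes
meeting a ball of radius $D + 8\delta$. For an integer $0 \leq r \leq
d(x,y)$ we have
\begin{equation} \label{eq:count}
|\{ \h : y \in \h, \ d(x,\h) > r \}| \geq d(x,y) - r - \kappa.
\end{equation}
Indeed, let $p \in I(x,y)$ be at distance $r$ from $x$. Suppose $\h$
contains $y$ but not $p$, and $d(x,\h) \leq r$. Then $\h$ contains
another point of $I(x,y)$ at distance $r$ from $x$, so $\partial \h$
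passes within $2\delta$ of $p$.

A {\em pivot} is a pair $(x,f) \in X \times G$ with $fx = x$. Given a
set $\cB$ of hyperplanes, a triple $(x,f,y)$ consisting of a pivot and
a vertex is {\em $\cB$-open} if $(y|fy)_x \leq D$ and
\[ \partial \h \notin \cB \text{ and } f \partial \h \notin \cB
\quad \text{whenever } y \in \h \text{ and } d(x,\h) > D. \]
Its {\em length} is $d(x,y)$. If $(x,f,y)$ is open, so are
$(x,f^{-1},fy)$ and all $(x,f,y')$ with $y' \in I(x,y)$.

The first lemma limits the number of nearby pivots that can be open in
the same direction. It is essential that $m$ does not depend on $T$.

\begin{lemma} \label{lemma:sparse}
For each $\epsilon \in (0,1)$ there is an integer $m$ with the
following property. For every $T$ there exist an integer $\rho$ and a
periodic set $\cB$ with $\mu(\cB) \leq 3\epsilon$ such that, for all
$o, a \in X$, at most $m$ pivots $(x,f)$ with $d(o,x) \leq T$ extend
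to a $\cB$-open triple $(x,f,y)$ with $(a|y)_x \geq \rho$.
\end{lemma}

\begin{proof}
The elements that move some vertex by at most $4T$ lie in finitely
many conjugacy classes. By Lemma~\ref{lemma:systems}, there are
finitely many systems which together detect all such elements of
infinite order, and whose hyperplanes form a set $\cB_0$ of density at
most $\epsilon$.

We claim there is $\rho_0$ such that, for each $\cB_0$-open triple
$(x,f,y)$, at most $\kappa$ elements $g$ satisfy
\begin{equation} \label{eq:few}
d(x,gx) \leq 4T \quad \text{and} \quad (y|gy)_x \geq \rho_0.
\end{equation}
If not, periodicity and a diagonal argument give a geodesic ray from
some vertex $x$ that crosses only finitely many members of $\cB_0$,
and whose endpoint is fixed by $\kappa + 1$ elements moving $x$ by at
most $4T$. The elements of finite order fixing a boundary point form a
finite subgroup. So one of our elements, $g$ say, has infinite order.
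After inverting $g$ if necessary, the points $g^j x$ for $j \geq 0$
stay at bounded distance from the ray. But the number of members of
$\cB_0$ separating $x$ from $g^j x$ tends to infinity. This
contradiction proves the claim.

Let $\rho$ be a large even integer. Suppose we have $\cB_0$-open
triples $(x_i,f_i,y_i)$, with distinct pivots, such that $d(o,x_i)
\leq T$ and $(a|y_i)_{x_i} \geq \rho$. Shortening them, we may assume
$y_i \in I(x_i,a)$ and $d(x_i,y_i) = \rho$. Then (\ref{eq:hyp}) gives
\begin{equation} \label{eq:close}
d(x_i,x_j) \leq 2T, \qquad d(y_i,y_j) \leq 6T + 2\delta.
\end{equation}
Put $\cW_i := \{ f_i \partial \h : y_i \in \h, \ d(x_i,\h) > \rho/2
\}$. By (\ref{eq:count}), this set has at least $\rho/2 - \kappa$
members.

Suppose $\cW_i$ meets $\cW_j$. Then $f_i y_i$ and $f_j y_j$ both lie
on the side of a common hyperplane that does not contain $o$. By
(\ref{eq:half}) and (\ref{eq:close}), the element $g = f_i^{-1} f_j$
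satisfies (\ref{eq:few}) for the $i$th triple. So, given $i$, there
are at most $\kappa$ possibilities for $f_j$. Moreover $(a|f_j
a)_{x_j} \leq D + 2\delta$, and $x_j$ is equidistant from $a$ and $f_j
a$. Hence $x_j$ lies within $D + 4\delta$ of any chosen midpoint of
$I(a, f_j a)$, which leaves at most $\kappa$ possibilities for $x_j$.
Thus each $\cW_i$ meets $\cW_j$ for at most $\kappa^2$ values of $j$.
From $\kappa^2 m_0$ triples we can therefore select $m_0$ whose sets
$\cW_i$ are pairwise disjoint.

Call any $m_0$ triples of length $\rho$ a {\em configuration} if they
satisfy (\ref{eq:close}) and have pairwise disjoint sets $\cW_i$. Let
$N$ be given by Lemma~\ref{lemma:deep}(2) with $r = 2\rho$. There are
at most $C_0 C_1^\rho$ orbits of configurations under $N$. Here $C_0$
depends on $T$ and $m_0$, but $C_1$ depends only on $G$ and $X$. Form
$\cB_1$ by including each $N$-orbit of hyperplanes independently with
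probability $\epsilon$. The triples of a given configuration are all
$\cB_1$-open with probability at most $(1-\epsilon)^{m_0(\rho/2 -
\kappa)}$.

Choose $m_0$ with $C_1 (1-\epsilon)^{m_0/2} < 1$; this choice does not
involve $T$. For large $\rho$, the probability that some configuration
is $\cB_1$-open is less than $1/2$. The probability that $\mu(\cB_1) >
2\epsilon$ is at most $1/2$. Choose $\cB_1$ avoiding both events, and
put $\cB := \cB_0 \cup \cB_1$ and $m := \kappa^2 m_0$.
\end{proof}

\begin{lemma} \label{lemma:kill}
For each $\epsilon \in (0,1)$ there is a periodic set $\cB$ with
$\mu(\cB) \leq 4\epsilon$ such that the $\cB$-open triples have
bounded length.
\end{lemma}

\begin{proof}
The {\em type} of a hyperplane is its $G_0$-orbit. Let $q$ be the
number of types, and take $m$ from Lemma~\ref{lemma:sparse}. Put $k :=
8m\kappa + 1$, choose an integer $b \geq 2k/\epsilon$, and set
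\[ n := \kappa + 2qb^2, \qquad T := n + 10(D + 5\delta). \]
Let $\cB'$ and $\rho$ be given by Lemma~\ref{lemma:sparse} for this
$T$, and set
\[ \rho_1 := \rho + D + 4\delta, \qquad R := \rho_1 + T. \]
We will close all triples of length $R + n$.

We begin by colouring the $\cB'$-open triples of length $\rho_1$,
which we call {\em germs}. The {\em tips} of a germ $(x,f,y)$ are $y$
and $fy$. Draw an arrow from $(x,f,y)$ to a different germ
$(x',f',y')$ if $d(x,x') \leq T$ and they have tips $a$ and $a'$
respectively with $(a|a')_{x'} \geq \rho_1 - 3\delta$. Given $a$,
Lemma~\ref{lemma:sparse} leaves at most $m$ possibilities for
$(x',f')$ if $a' = y'$, and at most $m$ if $a' = f'y'$. Given $a$ and
$x'$, any two possibilities for $a'$ are at most $8\delta$ apart. So
at most $4m\kappa$ arrows leave each germ.

Let $N$ be as in Lemma~\ref{lemma:deep}(1), preserving $\cB'$, with
non-trivial elements moving every vertex by more than $T$. The
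quotient of our digraph by $N$ is finite, has no loops, and has
out-valency at most $4m\kappa$. Each of its subgraphs has a vertex of
total valency at most $8m\kappa$, so it can be properly coloured with
$k$ colours. Lift this colouring to the germs.

Fix a colour. A {\em leg} is a triple $(x,f,z)$ of length $R+n$ such
that $(x,f,y)$ is a germ of this colour for some $y \in I(x,z)$. If in
addition $z \in \h$ and $d(x,\h) > R$, we call $(x,f,\h)$ a {\em
link}. By (\ref{eq:half}) and (\ref{eq:hyp}), all $v \in \h$ and $w
\in f\h$ then satisfy
\begin{equation} \label{eq:link}
(y|v)_x \geq \rho_1 - \delta, \qquad (fy|w)_x \geq \rho_1 - \delta,
\qquad (v|w)_x \leq D + 2\delta.
\end{equation}
Let $\Lambda$ be the multigraph whose vertices are the hyperplanes,
with one edge joining $\partial \h$ to $f \partial \h$ for each link
$(x,f,\h)$. We call $x$ the {\em centre} of this edge.

{\em Distinct edges of $\Lambda$ with a common vertex have centres
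more than $T$ apart.} Suppose instead that their centres satisfy
$d(x,x') \leq T$. Then $x$ and $x'$ lie on the same side of the common
hyperplane. Choose $w$ on the other side. By (\ref{eq:link}), germs
defining the two links have tips $a$ and $a'$ with $(a|w)_x$ and
$(a'|w)_{x'}$ at least $\rho_1 - \delta$. We may assume $d(x,w) \leq
d(x',w)$. Then
\[ (a|w)_{x'} \geq d(x',w) - d(a,w) \geq d(x,w) - d(a,w) \geq \rho_1 -
2\delta, \]
so $(a|a')_{x'} \geq \rho_1 - 3\delta$. The germs have the same
colour, so they are equal. The two tips of a germ have Gromov product
at most $D$, so $a = a'$, and the links are equal too. This is a
contradiction.

{\em The multigraph $\Lambda$ is a forest, and the stabiliser in $N$
of each component is quasiconvex.} Consider a path $W_0, \ldots, W_l$
without backtracking, with $l \geq 1$, whose edges have centres $x_1,
\ldots, x_l$. Let $\h_i^-$ and $\h_i^+$ be the sides of $W_{i-1}$ and
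$W_i$ not containing $x_i$. Choose any $x_0 \in \h_1^-$ and $x_{l+1}
\in \h_l^+$. Consecutive points $x_i$ are more than $T$ apart. For $1
\leq i \leq l$, some $w \in \h_i^+$ lies within $R+n$ of $x_{i+1}$.
Since $d(x_i,w) > R$, we have $(x_{i+1}|w)_{x_i} > (T-n)/2$. Similarly
$(x_{i-1}|v)_{x_i} > (T-n)/2$ for some $v \in \h_i^-$. Now
(\ref{eq:hyp}) and (\ref{eq:link}) give
\[ (x_{i-1}|x_{i+1})_{x_i} \leq D + 4\delta. \]
By the choice of $T$ and the local-to-global principle, the broken
geodesic through the $x_i$ is a uniform quasigeodesic, and $d(x_0,
x_{l+1}) > 1$. If $W_0 = W_l$, we could have chosen these two points
equal or adjacent. So $\Lambda$ is a forest. The broken geodesic stays
boundedly close to the carriers of the $W_i$ when its ends lie in
them. Hence the union of the carriers in a component is quasiconvex.
The stabiliser of the component acts cocompactly on this union,
because $N$ has finitely many orbits on the edges of $X$. This proves
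the assertion.

A {\em labelling} assigns to each half-space $\h$ an integer
$\iota(\h) \in [-b,b]$, such that complementary half-spaces have
opposite labels and
\[ \iota(f\h) \equiv \iota(\h) + 1 \pmod{2b+1} \quad \text{for each
link } (x,f,\h). \]
Each component of the forest $\Lambda$ has exactly $2b+1$ labellings,
determined by the label of any one half-space. Let $J$ be the
stabiliser of a component in $N$, and let $J_0$ be the kernel of its
action on these labellings. Then $J_0$ is quasiconvex, and there are
finitely many $N$-orbits of components. By Theorem~\ref{thm:agol},
there is a normal subgroup $N' \leq N$ of finite index in $G$ with $N'
\cap J \leq J_0$ for all components. Label one component in each
$N'$-orbit uniformly at random. This determines an $N'$-invariant
labelling in which each label is uniformly distributed.

For each type $i$, let $u_i : X \to \Z$ increase by $\iota(\h)$ on
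entering a half-space $\h$ of type $i$, and be unchanged across other
hyperplanes. Choose $t \in \{1, \ldots, b^2\}$ uniformly. We {\em cut}
a hyperplane of type $i$ if its sides have labels $\pm b$, or if
$\lfloor (u_i + t)/b^2 \rfloor$ changes across it. The latter
condition does not depend on the dual edge used, since hyperplanes of
the same type do not cross. The cut hyperplanes form a periodic set,
because $N'$ changes each $u_i$ by additive constants. Each hyperplane
is cut with probability at most $2/(2b+1) + b/b^2 \leq 2/b$. Fix an
outcome in which the cut hyperplanes have density at most $2/b$.

{\em No leg is open with respect to the cut hyperplanes.} Suppose the
leg $(x,f,z)$ is open. By (\ref{eq:count}), at least $2qb^2$
half-spaces contain $z$ and are more than $R$ from $x$. For some type
$i$, those of type $i$ form a chain $\h_1 \supset \cdots \supset \h_s$
with $s \geq 2b^2$. They are the last $s$ half-spaces of this type
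entered by a geodesic from $x$ to $z$. None of their hyperplanes is
cut, so
\[ |\iota(\h_1) + \cdots + \iota(\h_s)| < b^2. \]
As $G_0$ is normal, $f$ permutes the types. The same reasoning
therefore applies to $f\h_1, \ldots, f\h_s$, and gives
\[ |\iota(f\h_1) + \cdots + \iota(f\h_s)| < b^2. \]
But each $(x,f,\h_j)$ is a link and $\iota(\h_j) \neq b$, so
$\iota(f\h_j) = \iota(\h_j) + 1$ as integers. The two sums differ by
$s \geq 2b^2$, which is impossible.

Let $\cB$ consist of $\cB'$ and the hyperplanes cut for each of the
$k$ colours. Its density is at most $3\epsilon + 2k/b \leq 4\epsilon$.
A $\cB$-open triple of length $R+n$ would be a leg for some colour, so
there are none.
\end{proof}

We can now prove the main result of this section.

\begin{thm} \label{thm:asymmetric}
Let $G$ be cubulated, and let $\cE$ be a finite union of conjugacy
classes of finite subgroups with finite centralisers. For each finite
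$S \subseteq G$ and each $\epsilon > 0$, there is an asymmetric
quasiconvex subgroup $H$ such that $H \backslash G$ contains an
$(S,\epsilon)$-F{\o}lner set.
\end{thm}

\begin{proof}
Subdivide $X$, so that each $E \in \cE$ fixes a vertex $x$. Since $E$
has finite centraliser, only finitely many vertices are moved by at
most $4\delta$ by all elements of $E$. If $(y|fy)_x \geq r$ for all $f
\in E$, then a point of $I(x,y)$ at distance $r$ from $x$ is such a
vertex. So there is a constant $D_0$ with the following property: each
$E \in \cE$ fixes a vertex $x$ such that, for every $y$, some $f \in
E$ has $(y|fy)_x \leq D_0$.

Apply Lemma~\ref{lemma:kill} with $D := D_0 + 2\delta$, obtaining a
set $\cB$ of very small density that is invariant under a normal
subgroup $N$ of finite index. A {\em cell} is a maximal set of
vertices not separated by any member of $\cB$. A cell $Q$ is convex,
and its stabiliser $H_Q$ in $N$ acts cocompactly on it. Thus $H_Q$ is
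quasiconvex.

Suppose $\bigcap_{f \in E} f H_Q f^{-1}$ contains distinct elements
$h_1, h_2, \ldots$ for some $E \in \cE$. Let $x$ be as above, fix $v
\in Q$, and put $y_j := h_j v$. After passing to a subsequence, a
single $f \in E$ has $(y_j|fy_j)_x \leq D_0$ for all $j$. Put $y_j' :=
h_j f^{-1} v$. Then $y_j$ and $fy_j'$ lie in $Q$. Also
$d(y_j,y_j')$ is constant, so $(y_j|y_j')_x \to \infty$, and
$(y_j'|fy_j')_x \leq D$ for large $j$.

Let $z_j := m(x,y_j,y_j')$, and let $\h$ contain $z_j$ but not $x$.
Then $\h$ contains $y_j$ and $y_j'$. If $\partial \h \in \cB$, then $Q
\subseteq \h$, so $\h$ contains $y_j'$ and $fy_j'$. If $f \partial \h
\in \cB$, then $Q \subseteq f\h$, so $f\h$ contains $y_j$ and $fy_j$.
In either case (\ref{eq:half}) gives $d(x,\h) \leq D$. Thus the
triples $(x,f,z_j)$ are open and have unbounded length, a
contradiction. Every $H_Q$ is therefore asymmetric.

Fix $x_0 \in X$ and put $A_Q := \{ H_Q g : g x_0 \in Q \}$. As $Q$
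runs through representatives of the $N$-orbits of cells, the map $H_Q
g \mapsto Ng$ identifies the disjoint union of the $A_Q$ with $N
\backslash G$. Let $H_Q g \in A_Q$ and $s \in S$. Then $H_Q gs \in
A_Q$, unless $g$ sends into $\cB$ one of the hyperplanes separating
$x_0$ from $s x_0$. Hence
\[ \sum_Q |A_Q S \setminus A_Q| \leq C \mu(\cB) \sum_Q |A_Q|, \]
where $C$ does not depend on $\cB$. If $C\mu(\cB) < \epsilon$, some
$A_Q$ is an $(S,\epsilon)$-F{\o}lner set.
\end{proof}

\section{Fillings} \label{sec:fillings}

Call a pair $(G,F)$ {\em admissible} if $G$ is infinite and cubulated,
$F$ is maximal among the finite subgroups of $G$, $|F| \geq 3$, and
every non-trivial normal subgroup of $F$ has normaliser $F$. Given the
other conditions, the last is equivalent to requiring that these
subgroups have finite centralisers. From now on, $\cE$ denotes the set
of their conjugates. An epimorphism $\pi : G \to \bar G$ is an {\em
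admissible quotient} if it is injective on $F$ and $(\bar G, \pi F)$
is admissible.

Let $\cP$ be a finite almost malnormal family of infinite quasiconvex
subgroups of a hyperbolic group $G$. A {\em filling} $\pi : G \to \bar
G$ is the quotient by the normal closure of subgroups $N_P \unlhd P$,
one for each $P \in \cP$. A statement holds for {\em long} fillings if
it holds whenever the $N_P$ avoid a certain finite set of non-trivial
elements. The {\em cusped space} $Y$ is the locally finite hyperbolic
graph obtained from a Cayley graph of $G$ by attaching a combinatorial
horoball to each coset of each $P \in \cP$. The {\em depth} of a
vertex is its distance from $G$. We write $\bar Y$ for the quotient of
$Y$ by $\ker \pi$, and use $\pi$ for this quotient map also.

\begin{thm} {\normalfont(\cite{osin, gm:filling}; see
\cite[Section 2]{gm:qc})} \label{thm:filling}
For long fillings, $\bar Y$ is hyperbolic with a constant independent
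of the filling, and $\bar G$ is hyperbolic provided each $P/N_P$ is.
For each $r$, long fillings map the $r$-ball about $1$ in $Y$
isometrically onto the $r$-ball about $1$ in $\bar Y$. \qed
\end{thm}

\begin{thm} {\normalfont(\cite{wise}; \cite[Corollary 2.8]{agm:msqt})}
\label{thm:msqt}
If $G$ is cubulated, there are subgroups $\dot P \leq P$ of finite
index such that $\bar G$ is cubulated whenever each $N_P$ has finite
index in $\dot P$. \qed
\end{thm}

This is Wise's Malnormal Special Quotient Theorem. We have used the
fact that a hyperbolic group is cubulated if and only if it is
virtually compact special \cite{agol, wise}.

The {\em height} of a quasiconvex subgroup $H$ is the largest number
of distinct cosets $gH$ for which the groups $gHg^{-1}$ have infinite
intersection. It is finite, and is zero precisely when $H$ is finite.
An {\em $H$-filling} is one in which $g N_P g^{-1} \leq H$ whenever $H
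\cap gPg^{-1}$ is infinite.

\begin{thm} {\normalfont(\cite{agm:qcerf}; \cite[Appendix]{agol};
\cite[Sections 2--4]{gm:qc})} \label{thm:height}
Let $H$ be an infinite quasiconvex subgroup of a hyperbolic group $G$.
There is a family $\cP$ as above such that each $P \in \cP$ meets $H$
in a subgroup of finite index in $P$, and the infinite groups of the
form $P \cap gHg^{-1}$ are finite in number and have finite index in
$P$. Let $Z$ be the union of the geodesics of $Y$ joining points of
$H$. Then $H$ has finitely many orbits on the vertices of $Z$ at each
depth, and $H$ has infinite intersection with the stabiliser of any
horoball that $Z$ enters sufficiently deeply.

There is a constant $\lambda$ such that, for any finite $\Omega
\subseteq G \setminus H$, the following hold for long $H$-fillings
with all $P/N_P$ finite:
\begin{enumerate}
\item $\pi H$ is quasiconvex and has smaller height than $H$;
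\item $\pi \Omega \cap \pi H = \emptyset$;
\item geodesics of $\bar Y$ joining points of $\pi H$ lie within
$\lambda$ of $\pi Z$. \qed
\end{enumerate}
\end{thm}

\begin{lemma} \label{lemma:stay_admissible}
Suppose $(G,F)$ is admissible and no member of $\cP$ contains a member
of $\cE$. Then every long filling with $\bar G$ cubulated is an
admissible quotient. Moreover, there is a constant $r$ such that the
following holds for long fillings. If $1 \neq E \unlhd F$ and $\zeta
\in \partial \bar Y$, then for some $f \in \pi E$ a geodesic from
$\zeta$ to $f\zeta$ passes within $r$ of $1$.
\end{lemma}

\begin{proof}
Let $M_c(E)$ be the set of vertices moved by at most $c$ by every
element of $E$. In $Y$ this set is finite. Indeed, it contains no
vertex of depth greater than $c$, because $E$ stabilises no horoball,
and only finitely many of bounded depth, because $E$ has finite
centraliser.

Choose $c$ so that $1 \in M_c(F)$, and so that every finite group of
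isometries of any of the uniformly hyperbolic graphs $\bar Y$ has an
orbit of diameter at most $c$. Let $c'$ be large compared with $c$ and
the hyperbolicity constant. Choose $r_0$, large compared with $c'$, so
that $M_{c'}(E)$ misses the $r_0$-sphere about $1$ for each
non-trivial $E \unlhd F$. For long fillings the same is true of
$M_{c'}(\pi E)$ in $\bar Y$. Thus the point at distance $r_0$ along a
ray from $1$ to $\zeta$ is moved by more than $c'$ by some $f \in \pi
E$. The ray and its image under $f$ have then diverged, which proves
the second assertion.

A geodesic between two points of $M_c(\pi E)$ lies in $M_{c'}(\pi E)$.
Hence $M_c(\pi E)$ lies in the $r_0$-ball about $1$. It contains the
centraliser of $\pi E$, which is therefore finite. A finite subgroup
containing $\pi F$ moves some point of $M_c(\pi F)$ by at most $c$, so
it lies in the ball of radius $2r_0 + c$. For long fillings it lifts
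to a finite subgroup of $G$ containing $F$, and so equals $\pi F$.
Finally $\bar G \neq \pi F$ for long fillings, so $\bar G$ is
infinite.
\end{proof}

\begin{lemma} \label{lemma:stay_asymmetric}
Suppose $(G,F)$ is admissible, and $H$ is infinite, quasiconvex and
asymmetric. Let $\cP$ be as in Theorem~\ref{thm:height}. Then every
long $H$-filling in which each $N_P$ has finite index in $\dot P$ is
an admissible quotient, and $\pi H$ is asymmetric.
\end{lemma}

\begin{proof}
If $P \in \cP$ contained $E \in \cE$, then $\bigcap_{f \in E} f (H
\cap P) f^{-1}$ would have finite index in $P$, contrary to asymmetry.
So Theorem~\ref{thm:msqt} and Lemma~\ref{lemma:stay_admissible} show
the quotient is admissible.

Suppose $\pi H$ fails to be asymmetric for a sequence of longer and
longer fillings. Below, {\em bounded} means bounded independently of
the filling. For each filling there is a group $\bar E = \bar g
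\pi(E_0) \bar g^{-1}$, with $1 \neq E_0 \unlhd F$, such that
$\bigcap_{f \in \bar E} f (\pi H) f^{-1}$ contains an element of
infinite order. The horoball stabilisers in $\bar G$ are finite, so
this element is loxodromic on $\bar Y$. Let $\zeta$ be one of its
fixed points. Every point of $\bar E \zeta$ is a limit point of $\pi
H$.

By Lemma~\ref{lemma:stay_admissible}, a geodesic between two of these
points passes boundedly close to $\bar g$. By
Theorem~\ref{thm:height}(3), $\bar g$ is boundedly close to $\pi Z$,
and hence to $\pi H$. Conjugating by an element of $\pi H$ and passing
to a subsequence, we may assume $\bar E = \pi E$ for a fixed $E \in
\cE$. A ray from $1$ to $\zeta$ then stays boundedly close to
$\pi(fZ)$ for each $f \in E$.

Let $B$ be a ball about $1$ in $Y$. For long fillings, $\pi Z \cap \pi
B = \pi(Z \cap B)$. To see this, write a point of the left side as
$\pi(hz)$, with $h \in H$ and $z$ in a fixed finite subset of $Z$.
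Then $\pi(h) = \pi(g)$ for some $g$ of bounded length, and $g \in H$
by Theorem~\ref{thm:height}(2). Theorem~\ref{thm:filling} now gives
$gz \in Z \cap B$.

We may therefore lift longer and longer initial segments of our rays,
and pass to a limit. This gives a ray in $Y$ that stays boundedly
close to $fZ$ for each $f \in E$. If it returns infinitely often to
bounded depth, then infinitely many elements of $G$ are boundedly
close to all the cosets $fH$, and so $\bigcap_f fHf^{-1}$ is infinite.
Otherwise it descends to infinity in a single horoball. Each
$fHf^{-1}$ then contains a subgroup of finite index in the stabiliser
of that horoball, and again the intersection is infinite. Both cases
contradict the asymmetry of $H$.
\end{proof}

\begin{thm} \label{thm:folner}
Let $(G,F)$ be admissible, let $S, \Omega \subseteq G$ be finite, and
let $\epsilon > 0$. There is an admissible quotient $\pi : G \to \bar
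G$, injective on $\Omega$, such that $\bar G$ contains a $(\pi
S,\epsilon)$-F{\o}lner set.
\end{thm}

\begin{proof}
Take $H$ and a F{\o}lner set $A \subseteq H \backslash G$ from
Theorem~\ref{thm:asymmetric}. We argue by induction on the height of
$H$. If $H$ is finite, the preimage of $A$ in $G$ is a F{\o}lner set.
Otherwise, since $G$ is residually finite, there are arbitrarily long
fillings of the kind in Lemma~\ref{lemma:stay_asymmetric}. A long one
is injective on $\Omega$. By Theorem~\ref{thm:height}(2), it also maps
$A$ injectively into $\pi H \backslash \bar G$, so the image is again
a F{\o}lner set. The group $\pi H$ is asymmetric and quasiconvex, and
has smaller height.
\end{proof}

\section{Generation} \label{sec:generation}

A subgroup of a hyperbolic group is {\em suitable} if it is not
virtually cyclic and normalises no non-trivial finite subgroup.
Ol'shanski\u{\i} \cite{olsh:residual} showed that a suitable subgroup
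can be mapped onto a hyperbolic quotient. We need that quotient to be
cubulated. The walls we use come from Wise's cubical small
cancellation theory \cite{wise}, which Futer and Wise \cite{fw}
applied to random quotients of torsion-free groups. Our groups have
torsion, and our subgroup may stabilise a hyperplane, so we give the
argument in full.

\begin{lemma} \label{lemma:free}
Let $K$ be a suitable subgroup of a hyperbolic group $G$. There is a
malnormal quasiconvex free subgroup $P$ with a basis $w_1, \ldots,
w_q, k, k'$ such that $k, k' \in K$ and $G = \langle K, w_1, \ldots,
w_q \rangle$.
\end{lemma}

\begin{proof}
By \cite[Section 3]{olsh:residual}, $K$ contains an element $a$ of
infinite order with $\langle a \rangle$ malnormal in $G$. Choose $b
\in K \setminus \langle a \rangle$, and generators $s_1, \ldots, s_q$
of $G$ outside $\langle a \rangle$. Put $s_{q+1} = s_{q+2} = b$ and
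\[ w_j := a^{m_{j1}} s_j a^{m_{j2}} b a^{m_{j3}} b a^{m_{j4}} \qquad
(1 \leq j \leq q+2), \]
where the exponents are distinct numbers of the form $3^i M$, and $M$
is large. In a reduced word in the $w_j^{\pm 1}$, each exponent of $a$
is, up to sign, one of the $m_{ji}$ or a sum or difference of two
distinct ones. Distinct cosets of $\langle a \rangle$ have uniformly
bounded coarse intersections, so these words label uniform
quasigeodesics. Thus the $w_j$ freely generate a quasiconvex subgroup
$P$.

Suppose $P \cap gPg^{-1} \neq 1$. Then two bi-infinite paths of this
kind, one through $P$ and one through $gP$, stay uniformly close. They
follow the same cosets of $\langle a \rangle$, with exponents that
differ by less than $M$ and so are equal. By the uniqueness of
balanced ternary expansions, the syllables with exponents $\pm m_{j2},
\pm m_{j3}$ in one path correspond to the same syllables in the other.
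Some element of $PgP$ therefore fixes two distinct cosets of $\langle
a \rangle$, and so is trivial. Hence $g \in P$. Put $k := w_{q+1}$ and
$k' := w_{q+2}$.
\end{proof}

\begin{thm} \label{thm:generate}
Let $(G,F)$ be admissible, let $K \leq G$ be suitable, and let $\Omega
\subseteq G$ be finite. There is an admissible quotient $\pi : G \to
\bar G$, injective on $\Omega$, with $\pi K = \bar G$.
\end{thm}

\begin{proof}
Take $P$ from Lemma~\ref{lemma:free}. For large $n$, put
\[ r_j := w_j \prod_{i=1}^{n} \bigl( k^{n^2 + jn + i} k' \bigr) \qquad
(1 \leq j \leq q). \]
Let $N$ be the normal closure of these elements in $G$, and put $\bar
G := G/N$. Then $K$ maps onto $\bar G$. In the free group $P$, the
$r_j$ have length asymptotic to $n^3$ and pieces of length $O(n^2)$.
The corresponding quotient of $P$ is free on $k, k'$. So, as $n$
grows, these are longer and longer fillings, and $\bar G$ is
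hyperbolic. Since $P$ is torsion-free,
Lemma~\ref{lemma:stay_admissible} applies. It remains to show that
$\bar G$ is cubulated.

Choose a cubulation $X$ as in Lemma~\ref{lemma:bend} for the element
$k$, and subdivide it twice. By \cite{haglund}, each $r_j$ translates
a geodesic line through an even distance. This distance is $L + o(L)$,
where $L$ is $n^3$ times the translation length of $k$. An {\em axis}
is a translate $\alpha$ of one of these lines, indexed by a coset of
$\langle r_j \rangle$. We write $r_\alpha$ for the corresponding
conjugate of $r_j$. Let $d_\alpha(x,y)$ be the number of hyperplanes
that cross $\alpha$ and separate $x$ from $y$. Up to $O(1)$, it is the
distance between the nearest-point projections of $x$ and $y$ to
$\alpha$. All error terms below are uniform in the axes and vertices
concerned. We use two facts.
\begin{enumerate}
\item[(a)] The projection to an axis of any other axis, or of the
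carrier of any hyperplane, has diameter $o(L)$.
\item[(b)] If $1 \neq g \in N$ and $x \in X$, then $d_\alpha(x,gx)
\geq L - o(L)$ for some axis $\alpha$.
\end{enumerate}
For axes along different cosets of $P$, fact (a) follows from
malnormality; along the same coset, it follows from the bound on
pieces. A carrier that followed an axis for a long distance would
follow a coset of $\langle k \rangle$ for a long distance. By local
finiteness it would then be stabilised by a non-trivial power of a
conjugate of $k$, contrary to the choice of $X$. This proves (a). Thus
the $r_j$ are uniformly quasigeodesic relators satisfying arbitrarily
strong small cancellation conditions over $G$, and (b) is
Greendlinger's lemma in this setting \cite[Section 6]{olsh:residual}.

By (b), $N$ acts freely on $X$. Let $\bar X$ be the quotient graph.
Call a pair $(x,y)$ {\em taut} if $d_\alpha(x,y) \leq 0.51L$ for every
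axis $\alpha$. The ends of a lifted geodesic of $\bar X$ are taut,
since otherwise some $r_\alpha^{\pm 1}$ would move $y$ closer to $x$.

{\em If $(x,y)$ and $(x,y')$ are taut and $y' \in Ny$, then the images
in $\bar X$ of geodesics $[x,y]$ and $[x,y']$ are within Hausdorff
distance $2L$.} We prove this by induction on $d(x,y)$. For the
induction, we allow the second geodesic to start at any $x'$ such that
$d(x,x') \leq L$ and each axis $\alpha$ has $d_\alpha(x,x') \leq
0.001L$ or $d_\alpha(y,y') \leq L/2$. The case $y = y'$ is clear.
Otherwise (b) gives an axis $\alpha$ with $d_\alpha(y,y') \geq
0.999L$. By tautness, $d_\alpha(y,y') \leq 1.021L$, and both
$d_\alpha(x,y)$ and $d_\alpha(x',y')$ exceed $0.48L$. The two
geodesics therefore contain points $x_1$ and $x_1'$ within $O(1)$ of
the projections of $y$ and $y'$. Their initial segments up to these
points are within Hausdorff distance $2L$. For one choice of $r =
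r_\alpha^{\pm 1}$, both $d(x_1, r x_1')$ and $d_\alpha(y, ry')$ are at
most $0.03L$. By (a), the pairs $(x_1,y)$ and $(r x_1', ry')$ satisfy
the inductive hypothesis. This proves the assertion.

Two hyperplanes are {\em antipodal} on $\alpha$ if they cross $\alpha$
half a period apart. Consider the equivalence relation on hyperplanes
generated by antipodality and the action of $N$. For a fixed class,
the parity of the number of its members separating $x$ from $gx$ is
independent of $x$, and is a homomorphism in $g \in N$. It vanishes on
each $r_\alpha$, so it is trivial. Hence the edges dual to the class
project to the edge boundary of a partition of $\bar X$. Each edge of
$\bar X$ belongs to exactly one such boundary. There are therefore
finitely many $\bar G$-orbits of these partitions, and the stabiliser
of each has finitely many orbits on its boundary.

Let $W$ and $W'$ be equivalent, and let $x$ and $x'$ lie in their
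carriers. Choose a shortest sequence $W = W_0, \ldots, W_l = gW'$,
with $g \in N$, in which $W_{i-1}$ and $W_i$ are antipodal on an axis
$\alpha_i$. Put $y := gx'$. We have $\alpha_i \neq \alpha_{i+1}$, for
otherwise $W_{i+1} \in N W_{i-1}$ and the sequence could be shortened.
By (a), the projections of $\alpha_{i-1}$ and $\alpha_{i+1}$ to
$\alpha_i$ lie within $o(L)$ of the points where $W_{i-1}$ and $W_i$
cross it. Here $\alpha_0$ and $\alpha_{l+1}$ are to be read as $x$ and
$y$.

Now if the projection of a vertex $v$ to $\alpha_{i+1}$ is far from
that of $\alpha_i$, then a shortest path from $v$ to $\alpha_i$ passes
close to $\alpha_{i+1}$. So $v$ and $\alpha_{i+1}$ have projections to
$\alpha_i$ within $O(1)$ of one another. By induction, all later terms
of the sequence $\alpha_0, \ldots, \alpha_{l+1}$ project to $\alpha_i$
within $o(L)$ of its crossing with $W_i$. Likewise all earlier terms
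project within $o(L)$ of its crossing with $W_{i-1}$. Up to errors of
$o(L)$, the geodesic $[x,y]$ thus alternately follows the carriers of
the $W_i$ and half-periods of the $\alpha_i$. Using (a) again, we
obtain
\begin{equation} \label{eq:chain}
\begin{split}
& d_{\alpha_i}(x,y) = L/2 + o(L) \quad \text{for } 1 \leq i \leq l, \\
& d_\alpha(x,y) = o(L) \quad \text{for every other axis } \alpha, \\
& d_{\alpha_1}(x,v) = L/2 + o(L) \quad \text{for } v \in \alpha_i
\text{ and } 1 < i \leq l.
\end{split}
\end{equation}
In particular $(x,y)$ is taut, and $[x,y]$ lies within $L$ of the
carriers of the $W_i$. By the assertion above, every geodesic of $\bar
X$ between the images of $x$ and $x'$ lies within $3L$ of the image of
the class. Our partitions are therefore walls.

Finally, let $\beta$ be a lift of a geodesic of length $\ell$ in $\bar
X$. Suppose $\beta$ crosses $W$ and later crosses an equivalent
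hyperplane $W'$. Apply the preceding discussion with $x$ and $x'$ on
the corresponding edges of $\beta$. We claim $l \geq 1$ and
$d_{\alpha_1}(x,x') \geq 0.48L$. If $g = 1$, this follows from $W \neq
W'$ and (\ref{eq:chain}). Otherwise (b) and tautness give an axis
$\alpha$ with $d_\alpha(x,y)$ and $d_\alpha(x,x')$ at least $0.48L$.
By (\ref{eq:chain}), $\alpha = \alpha_i$ for some $i$. If $i > 1$,
then $[x,x']$ passes close to $\alpha_i$, and the last line of
(\ref{eq:chain}) proves the claim.

Thus $W$ is among the first $0.03L + 1$ hyperplanes crossing both
$\beta$ and $\alpha_1$. The symmetric statement holds if $W'$ precedes
$W$. At most $\ell/(0.4L)$ axes share $0.48L$ hyperplanes with
$\beta$, since they follow subsegments of $\beta$ whose pairwise
overlaps have length $o(L)$. Each of these axes accounts for at most
$0.07L$ of the hyperplanes just considered. So at least $\ell/2$
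classes are crossed exactly once by $\beta$, and their walls separate
the ends of its image. By Theorem~\ref{thm:sageev}, $\bar G$ is
cubulated.
\end{proof}

\section{Global structure} \label{sec:global}

The primitive graphs of connectivity one are described in \cite{jw}
and \cite{smith:directed}. They have infinitely many ends, and are not
amenable. Smith \cite{smith:finite, smith:structure} later showed that
closed primitive groups with finite suborbits are built, by wreath and
box products, from finite groups and one-ended almost topologically
simple groups. The standard one-ended examples with finite stabilisers
are the monsters of Ol'shanski\u{\i} \cite{olsh:book} and their
relatives, which supplied the first non-amenable groups without free
subgroups. In the other direction, Trofimov's theorem \cite{trofimov}
implies that no infinite primitive graph has polynomial growth.

Infinite finitely generated simple amenable groups were first found by
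Juschenko and Monod \cite{jm}. Those groups have no finite maximal
subgroups: they act minimally on a Cantor set, and a finite subgroup
together with an element of sufficiently small support preserves a
proper clopen subset. Amenable direct limits of hyperbolic groups,
which are elementary amenable, appear in \cite{oos}. Large quasiconvex
subgroups obtained by cutting along hyperplanes appear in \cite{lw}.

The following theorem shows that, among quotients of cubulated groups,
amenability places no further restriction on a primitive action.

\begin{thm} \label{thm:main}
Let $G$ be a cubulated hyperbolic group that is not virtually cyclic,
and let $F$ be a finite subgroup. The following are equivalent.
\begin{enumerate}
\item For every finite $\Omega \subseteq G$ there is an epimorphism
$\pi : G \to \bar G$, injective on $\Omega$, such that $\bar G$ acts
faithfully and primitively on the cosets of $\pi F$.
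\item The same holds with $\bar G$ infinite, simple and amenable.
\item The group $F$ has order at least three, is maximal among the
finite subgroups of $G$, and is the normaliser of each of its
non-trivial normal subgroups.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (1). Assume (1). A primitive group with
stabilisers of order at most two is cyclic or is generated by two
involutions, and so is metabelian. As $G$ is not metabelian, $|F| \geq
3$. If a finite subgroup properly contained $F$, then for large
$\Omega$ its image would lie strictly between $\pi F$ and $\bar G$. If
$g \notin F$ normalised a non-trivial $E \unlhd F$, then for large
$\Omega$ the group $\pi E$ would be a non-trivial normal subgroup of
$\langle \pi F, \pi(g) \rangle = \bar G$ contained in $\pi F$. Both
are impossible, so (3) holds.

Assume (3), which says that $(G,F)$ is admissible. In any admissible
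pair, the group $\langle F,g \rangle$ is suitable for each $g \notin
F$. Indeed, a finite subgroup normalised by it lies in $F$, by the
maximality of $F$ among finite subgroups, and is then trivial by the
condition on normalisers. The group $\langle F,g \rangle$ is infinite.
If it were virtually cyclic, it would therefore be infinite cyclic or
infinite dihedral, which is impossible as $|F| \geq 3$. In particular,
the whole group is suitable. So is each non-trivial normal subgroup:
it is not virtually cyclic, and the largest finite subgroup that it
normalises is normal in the whole group.

Fix a finite symmetric generating set $S$ of $G$, and list the
elements of $G$ as $g_1, g_2, \ldots$. We construct a chain of
admissible quotients, keeping the same names for the images of
elements and of $F$. At stage $i$ we make three moves.
\begin{itemize}
\item If $g_i \notin F$, we apply Theorem~\ref{thm:generate} to
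$\langle F, g_i \rangle$.
\item If $g_i \neq 1$, we apply Theorem~\ref{thm:generate} to the
normal closure of $g_i$.
\item We apply Theorem~\ref{thm:folner} to obtain an $(S,
1/i)$-F{\o}lner set.
\end{itemize}
Each quotient is chosen to be injective on $\Omega$ and on all the
F{\o}lner sets constructed earlier.

Let $\bar G$ be the direct limit. It is infinite, because finite
groups are finitely presented and every group in the chain is
infinite. It contains an $(S,1/i)$-F{\o}lner set for every $i$, so it
is amenable. Each non-trivial element normally generates $\bar G$, so
it is simple. Each element outside $F$ generates $\bar G$ together
with $F$, so $F$ is a maximal subgroup. The action on its cosets is
thus primitive and faithful, and (2) holds.
\end{proof}

\begin{cor} \label{cor:graphs}
Let $F$ be a finite group of order $v \geq 3$.
\begin{enumerate}
\item The group $F$ is a maximal subgroup of an infinite simple
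amenable group.
\item There are infinite, amenable, primitive, arc-transitive
undirected graphs of valency $v$. When $v = 3$, they may be chosen to
be $5$-arc-transitive.
\item There are infinite, amenable, primitive, edge-transitive
directed graphs, with no pair of opposite edges, whose in-valency and
out-valency are both $v$.
\end{enumerate}
These graphs have one end, and may be chosen to have arbitrarily large
girth.
\end{cor}

\begin{proof}
The free product $F * C_2$ acts regularly on the arcs of the
$v$-valent tree, and $F * \Z$ acts regularly on the edges of the
directed tree with in-valency and out-valency $v$. In both cases $F$
is a vertex stabiliser. The automorphism group of Tutte's $8$-cage
lifts to a group acting regularly on the $5$-arcs of the trivalent
tree.

In each of the three cases, the group is cubulated and is not
virtually cyclic. A vertex stabiliser fixes only one point of the
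tree, so it is maximal among finite subgroups. Each of its non-trivial
elements has a finite set of fixed vertices, and so has finite
centraliser. Condition (3) of Theorem~\ref{thm:main} therefore holds.
Let $\pi$ be given by condition (2). This proves the first statement.

If $\Omega$ is large, then non-trivial elements of $\ker \pi$ move
every vertex of the tree a long way. The quotient of the tree by $\ker
\pi$ is then a graph of large girth, covered by the tree. The group
$\bar G$ acts primitively on it, with finite stabilisers, and inherits
the stated transitivity. The graph is quasi-isometric to $\bar G$, so
it is infinite and amenable. An amenable finitely generated group that
is not virtually cyclic has one end, and hence so does the graph.
\end{proof}

The construction gives no useful upper bound on growth. We do not know
whether an infinite, locally finite, primitive graph can have
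subexponential growth.

\end{document}
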